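\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bc}{\mathbf{c}}

\title[Optimal locally recoverable codes: a short proof]{A short proof for optimal locally recoverable codes of distance $5$ and $6$ via a vanishing polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin \cite{Jin} used binary constant weight codes to construct optimal $q$-ary locally recoverable codes of locality $r$ and length $\Omega_r(q^2)$, with distance $5$ and, for even $q$, with distance $6$. We give a short proof of this theorem. In a nonzero codeword of smaller weight, some element of $\F_q$ would label exactly one nonzero coordinate, and the polynomial vanishing at the other labels would give a violated parity check. The proof (i) treats both distances and all characteristics together, with no matrix computation; and (ii) obtains the required constant weight codes from explicit formulas. The only result that we quote is the Singleton-type bound which defines optimality.
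\end{abstract}

\maketitle

\section{Introduction}
In distributed storage, one wants to rebuild a lost symbol after reading only a few others. A locally recoverable (or repairable) code with locality $r$, abbreviated LRC, is a code in which $r$ symbols always suffice for this purpose. Locality has a cost in minimum distance. Gopalan, Huang, Simitci and Yekhanin \cite{GHSY} proved that every linear code $C$ of length $n$, dimension $k\ge1$ and locality $r$ satisfies the Singleton-type bound
\begin{equation}\label{eq:singleton}
d(C)\le n-k-\left\lceil\frac kr\right\rceil+2.
\end{equation}
The code is called \emph{optimal} if equality holds. The question considered here is how long an optimal code over a given field can be.

\begin{defn}
We write $N_q(d,r)$ for the supremum of the lengths of optimal linear LRCs over $\F_q$ with minimum distance $d$ and locality $r$.
\end{defn}

Our aim is a simpler proof of the lower bounds on $N_q(5,r)$ and $N_q(6,r)$ in \cite{Jin}, together with explicit codes that attain them.

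\subsection{Known results}
Tamo and Barg \cite{TB} obtained optimal LRCs of length up to $q$ from Reed--Solomon codes. Guruswami, Xing and Yuan \cite{GXY} showed by a greedy algorithm that length $\Omega_r(q^2)$ is possible for $d=5,6$, where the subscript indicates a constant depending on $r$. Upper bounds on the length for these distances can be found in \cite{GXY,CFXHF}.

Jin \cite{Jin} replaced the algorithm by a parity-check matrix made of Vandermonde blocks, one for each member of a family of $(r+1)$-subsets of $\F_q$ that pairwise meet in at most one element. The proof distinguishes five distributions of columns among the blocks for $d=5$, and six for $d=6$. The last of these uses Moore determinants and requires $q$ to be even. The families come from Steiner systems and from a bound of Xing and Ling \cite{XL} on constant weight codes.

The closest work to ours is that of Xing and Yuan \cite[Theorem 3.1]{XY}, who analysed the same matrix for every $d\ge5$ and removed the assumption that $q$ is even. They cancel repeated field elements by column operations, bring the matrix to block triangular form, and show that both diagonal blocks have full rank, one by Vandermonde's determinant and the other by counting. Kong, Wang and Ge \cite{KWG} extended this method to $(r,\delta)$-locality. A different route from set systems to long optimal codes, by polynomial encoding and interpolation, is taken in \cite{CMST,CS}.

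\subsection{Our result and comparison}
We prove Jin's theorem in the following form.

\begin{theorem}\label{thm:main}
Let $d\in\{5,6\}$, let $q$ be a prime power and let $d-1\le r\le q-1$. For each of the following values of $m$, there is an explicit optimal $q$-ary $[n,\,n-m-(d-2),\,d]$-LRC with locality $r$ and length $n=(r+1)m$.
\begin{itemize}
\item[{\rm (i)}] {\rm (see Corollary \ref{cor:affine})} If $q=(r+1)^t$ with $t\ge1$, take $m=\frac{(r+1)^{t-1}((r+1)^t-1)}{r}$. Then
\[N_q(d,r)\ge n=\frac{q(q-1)}{r}.\]
\item[{\rm (ii)}] {\rm (see Corollary \ref{cor:grid})} For any $q$, take $m=s\lceil s/r\rceil$, where $s=\lfloor q/(r+1)\rfloor$. Then
\[N_q(d,r)\ge n>\frac{q^2}{4r(r+1)}>\frac{\binom{q}{r+1}}{q^{r-1}-1}.\]
\end{itemize}
\end{theorem}

Part (i) contains parts (i) and (ii) of \cite[Theorem 1.2]{Jin}. Part (ii) contains parts (iii) and (iv), with a constant of order $1/r^2$ in place of $1/(r+1)!$. One correction is needed. Part (iv) is printed in \cite{Jin} for $r\ge4$, although it is deduced from a theorem that assumes $r\ge5$. For $r=4$ it is false, as we show in Remark \ref{rmk:four}.

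The parity checks that we use are Jin's, and the simplification lies in their analysis. As in \cite{XY,KWG}, we observe that a block cannot contain exactly one nonzero coordinate, and that the local checks add up to the missing Vandermonde row. Those papers go on to eliminate the field elements that occur more than once. We look instead at an element that occurs \emph{only once}, and isolate it with one polynomial, as in the classical argument for Reed--Solomon codes. This removes the case distinctions, the matrix reductions and the determinants. The saving does not come from restricting to $d\le6$ (see Remark \ref{rmk:forest}). Elements lying in only one set also play a role in the erasure decoding procedure of \cite[Theorem 1]{CS}, for a different code. Finally, we replace the bound of \cite{XL} by a family of lines in a grid.

\subsection{Organization}
Section 2 recalls the definition of locality and writes down two constant weight codes. Section 3 contains the distance argument and the proof of Theorem \ref{thm:main}. The remarks at its end are not used in the proof.

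\section{Preliminaries}
We first fix the terminology and the set systems that we need.

\subsection{Locally repairable codes}
An $[n,k,d]$ code over $\F_q$ is a $k$-dimensional subspace of $\F_q^n$ in which the least Hamming weight of a nonzero vector is $d$.

\begin{defn}
A code has \emph{locality} $r$ if for every position there are $r$ other positions whose entries determine the entry at that position in every codeword.
\end{defn}

In particular, a code has locality $r$ if its positions are divided into blocks of size $r+1$ and every codeword sums to zero on each block.

\subsection{Constant-weight codes}
By an \emph{$(r+1)$-packing of size $m$} we mean a family $I_1,\dots,I_m$ of subsets of $\F_q$ with
\[|I_i|=r+1,\qquad |I_i\cap I_j|\le1\quad(i\ne j).\]
Equivalently, the indicator vectors form a binary code of length $q$, constant weight $r+1$ and distance at least $2r$. Both of our packings consist of lines. The first is the classical affine Steiner system.

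\begin{lemma}\label{lem:affine}
If the prime power $q$ equals $(r+1)^t$, then there is an explicit $(r+1)$-packing of size $\frac{q(q-1)}{r(r+1)}$.
\end{lemma}
\begin{proof}
Let $K$ be the subfield of $\F_q$ of order $r+1$, and take the distinct sets $a+Kb$ with $a,b\in\F_q$ and $b\ne0$. Two distinct elements $\alpha,\beta$ lie in exactly one of them, namely $\alpha+K(\beta-\alpha)$. So they form a packing of size $\binom q2/\binom{r+1}2$.
\end{proof}

The second is the usual construction of a transversal design from the lines $y=a+bx$, with the slopes kept small so that the modulus need not be prime.

\begin{lemma}\label{lem:grid}
If $1\le r\le q-1$ and $s=\lfloor q/(r+1)\rfloor$, then there is an explicit $(r+1)$-packing of size $s\lceil s/r\rceil$.
\end{lemma}
\begin{proof}
Identify the grid $\{0,\dots,r\}\times\{0,\dots,s-1\}$ with any $(r+1)s$ elements of $\F_q$. For integers $0\le a<s$ and $0\le b<s/r$, put
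\[I_{a,b}=\{(x,\,(a+bx)\bmod s):\ x=0,1,\dots,r\}.\]
If $I_{a,b}$ and $I_{a',b'}$ share two points, with first coordinates $x\ne x'$, then $s$ divides $(b-b')(x-x')$. This integer has absolute value less than $s$, so it is zero. Hence $b=b'$, and then $a=a'$.
\end{proof}

\section{Explicit construction}
Fix $d\in\{5,6\}$ and an $(r+1)$-packing $I_1,\dots,I_m$ with $m\ge1$. We index $n=(r+1)m$ positions by the pairs $(i,a)$ with $a\in I_i$. Following \cite{Jin}, let $C$ consist of all vectors $\bc=(c_{i,a})\in\F_q^n$ such that
\begin{align}
\sum_{a\in I_i}c_{i,a}&=0\qquad(1\le i\le m),\label{eq:local}\\
\sum_{i=1}^m\sum_{a\in I_i}c_{i,a}\,a^j&=0\qquad(1\le j\le d-2).\label{eq:global}
\end{align}
The sum of the equations \eqref{eq:local} is equation \eqref{eq:global} for $j=0$. By linearity, every codeword therefore satisfies
\begin{equation}\label{eq:poly}
\sum_{i=1}^m\sum_{a\in I_i}c_{i,a}\,f(a)=0\qquad\text{for all $f\in\F_q[X]$ with $\deg f\le d-2$.}
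\end{equation}

\begin{lemma}\label{lem:distance}
Every nonzero codeword of $C$ has weight at least $d$.
\end{lemma}
\begin{proof}
Suppose that $\bc\in C$ is nonzero and has weight at most $d-1\le5$. Put $S_i=\{a\in I_i: c_{i,a}\ne0\}$ and $S=\bigcup_iS_i$. By \eqref{eq:local}, each nonempty $S_i$ has at least two elements, so at most two of these sets are nonempty. Since two of them share at most one element, some $\alpha\in S$ lies in exactly one, say $S_u$. The polynomial
\[f(X)=\prod_{\beta\in S\setminus\{\alpha\}}(X-\beta)\]
has degree at most $d-2$, and for this $f$ the sum in \eqref{eq:poly} equals $c_{u,\alpha}f(\alpha)\ne0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:code}
If $r\ge d-1$, then $C$ is an optimal $[n,k,d]$-LRC with locality $r$, where $k=n-m-(d-2)$.
\end{theorem}
\begin{proof}
Locality follows from \eqref{eq:local}. As $k=rm-(d-2)$ and $0<d-2<r$, we have $k\ge1$ and $\lceil k/r\rceil=m$. The code is defined by $n-k$ equations, so its dimension $k'$ is at least $k$. Lemma \ref{lem:distance} and \eqref{eq:singleton} give
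\[d\le d(C)\le n-k'-\left\lceil\frac{k'}r\right\rceil+2\le n-k'-m+2=d-(k'-k).\]
Hence $k'=k$ and equality holds throughout.
\end{proof}

It remains to insert the two packings. In both corollaries, $q$ is a prime power and $d-1\le r\le q-1$.

\begin{cor}\label{cor:affine}
If $q=(r+1)^t$, then there is an explicit optimal $q$-ary $[n,\,n-m-(d-2),\,d]$-LRC with locality $r$, where $m=\frac{(r+1)^{t-1}((r+1)^t-1)}{r}$ and $n=(r+1)m=\frac{q(q-1)}r$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:code} to the packing of Lemma \ref{lem:affine}.
\end{proof}

\begin{cor}\label{cor:grid}
Let $s=\lfloor q/(r+1)\rfloor$, $m=s\lceil s/r\rceil$ and $n=(r+1)m$. Then there is an explicit optimal $q$-ary $[n,\,n-m-(d-2),\,d]$-LRC with locality $r$, and
\begin{equation}\label{eq:length}
n>\frac{q^2}{4r(r+1)}>\frac{q^2}{(r+1)!}\ge\frac{\binom q{r+1}}{q^{r-1}-1}.
\end{equation}
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:code} to the packing of Lemma \ref{lem:grid}. The first inequality follows from $n\ge(r+1)s^2/r$ and $q<(r+1)(s+1)\le2(r+1)s$. The second holds because $(r-1)!>4$. The third holds because $(r+1)!\binom q{r+1}\le q^r(q-1)\le q^2(q^{r-1}-1)$.
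\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rmk}\label{rmk:forest}
The proof of Lemma \ref{lem:distance} works for any $d\ge5$, provided that the bipartite graph with edges $(i,a)$, $a\in I_i$, has no cycle of length less than $d$. Indeed, the support of a nonzero codeword of weight less than $d$ is then a forest, so it has a leaf. By \eqref{eq:local} the leaf is not an index $i$. It is therefore a field element $\alpha$, and the same $f$ gives a contradiction. This recovers the sufficiency part of \cite[Theorem 3.1]{XY}, in its formulation by Berge cycles \cite[Section 5]{XY}. Vertices of degree one are used similarly for grid-like codes in \cite{GHKSWY}.
\end{rmk}

\begin{rmk}
Put $B=\binom q{r+1}/(q^{r-1}-1)$. The theorem in \cite{Jin} states that $n\ge B$, while its proof gives $m\ge B$. The grid satisfies this stronger inequality too, for all $r\ge4$. If $q\le2(r+1)$, then $B<1$ by \eqref{eq:length}. Otherwise $(q-2)(q-r+1)\le q(q-r)$, so $(r+1)!\binom q{r+1}\le q^{r-2}(q-1)(q-r)^2$. Since $q-r\le(r+1)s$ and $r+1\le(r-1)!$, we get $B\le(q-r)^2/(r+1)!\le s^2/r\le m$.
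\end{rmk}

\begin{rmk}\label{rmk:four}
Let $d=6$ and $r=4$. Lemma \ref{lem:distance} and the estimate \eqref{eq:length} still hold, so $C$ has locality $4$, length $n=5m=\Omega(q^2)$, dimension at least $n-m-4$ and distance at least $6$. However, for $k=n-m-4$ the right side of \eqref{eq:singleton} equals $7$. Thus no code with the parameters printed in \cite[Theorem 1.2(iv)]{Jin} is optimal when $r=4$. This boundary case is known, and in \cite{XY,KWG} the definition of optimality is relaxed by one to include it.

With the definition of \cite{Jin}, which is ours, the conclusion $N_q(6,4)=\Omega(q^2)$ fails as well. Consider any optimal $[n,k,6]$ code with locality $4$, and put $\kappa=\lceil k/4\rceil$. Then $n-k=\kappa+4$ and $n\ge5\kappa+1$. Choose a minimal family of parity checks of weight at most $5$ whose supports cover all positions, and let $\ell$ be its size. Each member has a private position, covered by no other member, so the family is linearly independent. Hence $\kappa+1\le\ell\le\kappa+4$, and at most three further checks are needed to define the code. If a member had five private positions, these would be subject to at most four checks and would support a nonzero codeword, which is impossible. So each member has at most four private positions. Every other position is covered at least twice, whence $n\le\frac92\ell\le\frac92(\kappa+4)\le\frac9{10}(n+19)$. Therefore $n\le171$, whatever the value of $q$.
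\end{rmk}

\end{document}
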